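# A short proof of the Fujiwara–Tonchev product theorem for difference systems of sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujiwara and Tonchev obtain high-rate self-synchronizing codes from a product theorem for difference systems of sets. Their proof sorts the outer differences of the product into five classes. We derive the theorem from one identity: the numbers of all pairs and of inner pairs with a given difference are both multiplicative, and the number of outer pairs is found by subtraction. The identity needs no regularity assumptions and holds for any number of factors. We also prove a more general form of their companion theorem for lengths that are not coprime.

## 1. Introduction

Let $\mathcal A=\{Q_1,\dots,Q_q\}$ be a family of disjoint subsets of $\mathbb Z_v$. We call the $Q_i$ *blocks* and their elements *points*. An ordered pair $(x,y)$ of points has *difference* $x-y$. It is *inner* if $x$ and $y$ lie in the same block, and *outer* otherwise. We allow $x=y$, so every pair $(x,x)$ is inner.

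The family is a *difference system of sets* (DSS) of *index* $\rho$ if every nonzero element is the difference of at least $\rho$ outer pairs. It is *perfect* if this number is always exactly $\rho$. It is *regular*, written $\mathrm{DSS}(v,m,q,\rho)$, if all blocks have size $m$. The number $k$ of points is the *redundancy*, and $k/v$ is the *redundancy rate*.

The family is a *difference family* of index $\lambda$ if every nonzero element is the difference of exactly $\lambda$ inner pairs. When all blocks have size $m$, we write $\mathrm{DF}(v,m,\lambda)$.

Levenshtein [6] introduced DSSs to place synchronization markers in codewords. The points are the marker positions, so a low redundancy rate leaves more room for information. The main theorem of Fujiwara and Tonchev combines two systems into one whose redundancy rate is the product of theirs.

**Theorem 1** ([3, Theorem 2.1]). *Let $v$ and $v'$ be coprime. Suppose there exist a perfect regular $\mathrm{DSS}(v,m,q,\rho)$ forming a $\mathrm{DF}(v,m,\lambda)$ and a perfect regular $\mathrm{DSS}(v',m',q',\rho')$ forming a $\mathrm{DF}(v',m',\lambda')$. Then there exists a regular*
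$$\mathrm{DSS}\bigl(vv',\ mm',\ qq',\ \min(\rho\rho'+\rho\lambda'+\rho'\lambda,\ \rho m'q',\ \rho' mq)\bigr).$$

### Previous work

According to [3], essentially the same construction appeared without proof in an abstract by Fujiwara and Fuji-Hara [2]; see also Wang and Wang [9]. The simplest earlier proof I know is the one in [3]. It counts the outer pairs of the direct product in five classes:

- one class for differences $(0,b)$ and one for differences $(a,0)$;
- three classes for differences $(a,b)$ with $a,b\ne0$, according to which of the two block indices change.

Three classes are counted separately, and the other two follow by symmetry.

Tsunoda and Fujiwara [8] later showed by a probabilistic argument that Levenshtein's lower bound on the redundancy is asymptotically attained. That asymptotic result does not give the exact parameters of Theorem 1.

### What is new

The contribution is the proof in Section 2. It replaces the five classes by one bijection and a subtraction, and it involves no sums over blocks. The hypotheses on the ingredients enter only at the end, as values substituted into a formula. The only outside fact it uses is the Chinese remainder theorem.

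The construction is that of [2, 3], and the two ideas I combine are each standard. Splitting all differences into inner and outer ones underlies Tonchev's partitions of difference sets [7]. It is stated explicitly in [5, Proposition 1.1], and [3] uses it to relate DSSs to frequency hopping sequences. Multiplying difference counts across a direct product is familiar for frequency hopping sequences [1] and non-disjoint external difference families [4, Section 5]. I have not seen the two used together to prove Theorem 1.

Sections 3 and 4 give extensions that are not needed for Theorem 1. The direct cyclotomic constructions of [3] are independent of its product theorems and are not treated here.

## 2. The proof

For a family of disjoint blocks, let $T(d)$ be the total number of pairs with difference $d$, and let $I(d)$ be the number of inner ones. The number of outer ones is $O(d)=T(d)-I(d)$. Primed symbols refer to the second ingredient.

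**Proof of Theorem 1.** Identify $\mathbb Z_{vv'}$ with $\mathbb Z_v\times\mathbb Z_{v'}$, and take the $qq'$ disjoint blocks $Q_i\times Q'_j$, each of size $mm'$.

A pair in this family with difference $(a,b)$ is the same thing as a pair in the first ingredient with difference $a$ together with a pair in the second with difference $b$. It is inner exactly when both of these are inner. So the number of outer pairs with difference $(a,b)$ is
$$T(a)\,T'(b)-I(a)\,I'(b).\tag{1}$$

By hypothesis, $(T,I)$ equals $(mq,mq)$ at $0$ and $(\rho+\lambda,\lambda)$ elsewhere, and similarly for $(T',I')$. For $(a,b)\neq(0,0)$, the value of (1) is therefore one of
$$\rho'mq,\qquad \rho m'q',\qquad (\rho+\lambda)(\rho'+\lambda')-\lambda\lambda'=\rho\rho'+\rho\lambda'+\rho'\lambda.\qquad\blacksquare$$

## 3. Weakening the hypotheses

### Arbitrary ingredients

Fujiwara and Tonchev remark that their technique applies to systems that are not difference families, "albeit with a more complicated analysis". Formula (1) already covers this case, since its derivation used only that the blocks are disjoint.

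**Corollary 2.** *Let $v$ and $v'$ be coprime. Take any DSSs over $\mathbb Z_v$ and $\mathbb Z_{v'}$, with indices $\rho,\rho'$ and redundancies $k,k'$. Let $\lambda,\lambda'\ge 0$ be lower bounds for $I,I'$ on nonzero elements. Then their product is a DSS over $\mathbb Z_{vv'}$ of index*
$$\min(\rho\rho'+\rho\lambda'+\rho'\lambda,\ \rho k',\ \rho'k).$$

*Proof.* Since $T=O+I$, formula (1) equals $O(a)O'(b)+O(a)I'(b)+I(a)O'(b)$. Substitute the lower bounds at nonzero arguments. At zero, use $O(0)=O'(0)=0$, $I(0)=k$ and $I'(0)=k'$. $\blacksquare$

### Arbitrary lengths

The second product theorem of [3] drops coprimality but requires one ingredient to have redundancy rate one. We use the same embedding of the product into $\mathbb Z_{vv'}$ and remove that requirement.

**Theorem 3.** *Let $\{Q_i\}$ be a DSS of index $\rho$ over $\mathbb Z_v$ with $T(c)\ge\tau$ for all $c\in\mathbb Z_v$. Let $\{Q'_j\}$ be a DSS of index $\rho'$ and redundancy $k'$ over $\mathbb Z_{v'}$. Then there is a DSS over $\mathbb Z_{vv'}$ of index $\min(\rho k',\tau\rho')$, with one block of size $|Q_i||Q'_j|$ for each $(i,j)$.*

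*Proof.* Represent $\mathbb Z_{v'}$ by the integers $0,\dots,v'-1$. The map $(a,x)\mapsto v'a+x$ is a bijection from $\mathbb Z_v\times\{0,\dots,v'-1\}$ to $\mathbb Z_{vv'}$. Take as blocks the images of the sets $Q_i\times Q'_j$.

Fix a nonzero $d\in\mathbb Z_{vv'}$. Each pair $(x,y)$ of the second system with $x-y\equiv d\pmod{v'}$ determines a unique $c\in\mathbb Z_v$ with $v'c=d-(x-y)$, and
$$(v'a+x)-(v'b+y)=d\iff a-b=c.$$

If $v'\nmid d$, there are at least $\rho'$ such outer pairs $(x,y)$, and each combines with at least $\tau$ pairs $(a,b)$. If $v'\mid d$, take the $k'$ pairs $(x,x)$. For these $c\ne0$, so each combines with at least $\rho$ outer pairs $(a,b)$. In both cases the resulting pairs are distinct and outer. $\blacksquare$

In [3], $\mathrm{FHS}(v,v-\rho;q)$ denotes a DSS of index $\rho$ whose $q$ blocks partition $\mathbb Z_v$.

**Corollary 4** ([3, Theorem 2.5]). *Suppose there exist an $\mathrm{FHS}(v,v-\rho;q)$ and a perfect DSS over $\mathbb Z_{v'}$, of index $\rho'$ and redundancy rate $e'$, that forms a difference family of index $\lambda'$. Then there is a DSS over $\mathbb Z_{vv'}$ with $qv'e'$ blocks, redundancy rate $e'$ and index $\min(\rho e'v',\ v(\lambda'+\rho'))$.*

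*Proof.* Split the second system into its $e'v'$ singletons. These form a DSS of index $\lambda'+\rho'$. Apply Theorem 3 with $\tau=v$. $\blacksquare$

## 4. Many factors

Theorem 1 cannot in general be iterated, because its output need not be perfect or a difference family. A direct count for $t$ factors would involve $2^t-1$ patterns of changing block indices. The analogue of (1) still has only two terms.

To measure the quality of the result, we use Levenshtein's bound [6]: a DSS over $\mathbb Z_v$ of index $\rho$ with $q\ge2$ blocks has redundancy at least
$$L(v,q,\rho)=\sqrt{\frac{q\rho(v-1)}{q-1}}.$$

**Theorem 5.** *Let $v_1,\dots,v_t$ be pairwise coprime. For each $i$, take a perfect regular $\mathrm{DSS}(v_i,m_i,q_i,\rho_i)$ forming a $\mathrm{DF}(v_i,m_i,\lambda_i)$, with $q_i\ge2$ and $k_i=m_iq_i\le v_i/2$. Let $v,m,q,k$ be the products of the $v_i,m_i,q_i,k_i$ respectively. Then the product family is a regular $\mathrm{DSS}(v,m,q,\rho)$ with*
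$$\rho=\prod_i(\rho_i+\lambda_i)-\prod_i\lambda_i,$$
*and it has no larger index. Its redundancy satisfies*
$$k\le L(v,q,\rho)\prod_i\Bigl(1-\frac1{k_i}\Bigr)^{-1/2}.$$

*Proof.* A pair in the product is a tuple of pairs in the factors, and it is inner exactly when all of them are. Hence, for $d=(d_1,\dots,d_t)$,
$$O(d)=\prod_iT_i(d_i)-\prod_iI_i(d_i).$$
This equals $\rho$ when no coordinate of $d$ is zero.

Put $\tau_i=\rho_i+\lambda_i$. Counting pairs of distinct points in the $i$th factor gives
$$\tau_i(v_i-1)=k_i(k_i-1),\qquad \lambda_i(v_i-1)=k_i(m_i-1).$$
It follows that $k_i\ge2\tau_i$ and $\lambda_i\le\tau_i/q_i\le\tau_i/2$.

Suppose $d$ has both a zero and a nonzero coordinate. The zero coordinate gives $\prod T_i(d_i)\ge2\prod\tau_i$, and the nonzero one gives $\prod I_i(d_i)\le\frac12\prod T_i(d_i)$. So $O(d)\ge\prod\tau_i\ge\rho$, which proves the claim about the index.

Finally, $\rho\ge(1-1/q)\prod\tau_i$ and $v-1\ge\prod(v_i-1)$. Therefore
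$$L(v,q,\rho)^2\ge\prod_i\tau_i(v_i-1)=k^2\prod_i\Bigl(1-\frac1{k_i}\Bigr).\qquad\blacksquare$$

**Example.** Let $v_i=2m_iq_i+1$ be distinct primes congruent to $3$ modulo $4$, with $q_i\ge2$. Following Tonchev [7], partition the nonzero squares modulo $v_i$ into the cosets of the multiplicative subgroup of order $m_i$.

The functions $T_i$ and $I_i$ are invariant under multiplication by nonzero squares and under $d\mapsto-d$. Since $-1$ is a nonsquare, they are constant on nonzero elements. By the counts above, their values there are $(m_iq_i-1)/2$ and $(m_i-1)/2$.

Theorem 5 now gives a regular DSS of redundancy rate less than $2^{-t}$ and index
$$2^{-t}\Bigl(\prod_i(m_iq_i-1)-\prod_i(m_i-1)\Bigr).$$
For fixed $t$, the ratio of its redundancy to Levenshtein's bound tends to $1$ as $\min_i v_i\to\infty$. The case $t=2$ is the family of [3, Corollary 2.2].
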